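# A Guaranteed τ Polarization Gain for the Heavy Charged Higgs Signal at LHC in the 3-Prong Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study analytically how τ polarization separates $H^\pm\to\tau\nu$ from $W^\pm\to\tau\nu$ when only the visible pion momenta are used. We replace the usual momentum fractions by the helicity $-1$ fraction $h$ of the hadronic current. The resulting gain in $S^2/B$ has a closed-form lower bound, valid for every spin-one current and sharp over a range of signal spectra. Consider three-pion masses of about 0.97–1.26 GeV and a background τ spectrum falling at least as $p_T^{-5}$. In the collinear limit, the gain then exceeds 1.73 after a $p_T$ threshold, and it is at least 2 in the upper part of the transverse mass range. The latest ATLAS search uses no polarization variable in this channel.

## Introduction

A charged Higgs boson would be direct evidence for an extended scalar sector. If it is heavier than the top quark, it is produced at LHC mainly through $gb\to tH^-$. Its cleanest signature at large $\tan\beta$ is

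$$H^-\to\tau^-_R\,\bar\nu_\tau . \tag{1}$$

The genuine τ background, from top quarks and from real or virtual $W$ bosons, is

$$W^-\to\tau^-_L\,\bar\nu_\tau . \tag{2}$$

The opposite helicities in (1) and (2) were first exploited in 1-prong decays [1,2], through the fraction $R_1$ of the τ-jet momentum carried by the charged pion. Guchait, Kinnunen and Roy [3] extended the method to 3-prong decays, using the fraction $R_3$ carried by the like-sign pair. Their $R_3$ cut keeps about 55% of the signal and 35% of the background.

Let $G$ be the factor by which a polarization analysis multiplies $S^2/B$. In a background-dominated search this is the equivalent gain in luminosity. The efficiencies of ref. [3] give $G=0.86$, or $G=1.18$ if the rejected events are kept as a second category.

The LHC searches use polarization only for 1-prong decays. The hadronic analysis of CMS [4] selects 1-prong jets and splits them at $R_1=0.75$. ATLAS [5] reaches limits on $\sigma\times{\rm BR}$ from 4.5 pb to 0.4 fb for masses of 80–3000 GeV. Its neural network has no input describing the internal structure of a 3-prong jet.

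Such jets are known to contain more information. Their angular distributions, including a parity-odd term, were worked out in refs. [6,7]. The laboratory helicity of the $a_1$ was studied in refs. [1,8]. An optimal observable exists when the τ energy is known [9], and it has been adapted to τ pairs at LHC by estimating the neutrino momenta [10,11]. For the single τ in (1) the energy is unknown, and the attainable gain depends on both τ spectra and on the hadronic current.

In this paper we bound that gain from below, uniformly over all currents and over wide classes of spectra. The main results are the bound (20), which identifies the worst current, and the factor of two in eq. (25). We also show that, where (20) is sharp, the best case for $R_3$ equals the worst case for our variable.

We work in the collinear limit, neglecting $m_\tau$ against the τ energy and the boson masses. The hadronic current is taken to have spin one and to be known, for example from the fit of ref. [12]. Its form is otherwise arbitrary. Detector effects and fake τ-jets are not included, and no simulation is used.

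## τ Polarization

We treat $\tau^-$; for $\tau^+$ all helicities are reversed. Let $Q$ be the hadronic mass, $r=Q^2/m_\tau^2$, and $x\in[r,1]$ the visible fraction of the τ momentum.

In the hadronic rest frame the current is a complex three-vector $\mathbf J$, fixed by the pion momenta. Put $\mathbf j=\mathbf J/|\mathbf J|$, and take the third axis along the flight direction $\mathbf e$ of the jet. With the usual polarization vectors $\boldsymbol\epsilon_\lambda$, define $h_\lambda=|\boldsymbol\epsilon_\lambda\cdot\mathbf j|^2$. Then $h_-+h_0+h_+=1$ and

$$h_0=|\mathbf e\cdot\mathbf j|^2,\qquad h\equiv h_-=\tfrac12\left[1-|\mathbf e\cdot\mathbf j|^2+i\,\mathbf e\cdot(\mathbf j\times\mathbf j^*)\right]. \tag{3}$$

Neither the energy nor the direction of the τ is needed to compute $h$.

The ellipticity $\gamma=|\mathbf j\times\mathbf j^*|$ lies in $[0,1]$ and varies over the Dalitz plot. We call the current real if $\gamma=0$. The $\pi^-\pi^0$ current is real, and for massless pions it gives $h=2R_1(1-R_1)$. Thus $h$ extends the standard 1-prong variable to any number of pions.

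We first obtain the helicity distributions, which are the collinear form of those in refs. [1,8]. Write $p^+=p^0+p^3$, and let $k=k_1+ik_2$ be the common transverse momentum of the τ and its neutrino in the hadronic rest frame. The mass-shell conditions give

$$p_\tau^+=\frac Qx,\qquad p_\nu^+=\frac{(1-x)Q}{x},\qquad |k|^2=\frac{m_\tau^2(1-x)(x-r)}{x^2}.$$

We use light-front spinors [13], which become helicity eigenstates in the collinear limit. Their left-chiral parts are

$$\xi_R=\frac{(m_\tau,\,0)^T}{\sqrt{p_\tau^+}},\qquad \xi_L=\frac{(-k^*,\,p_\tau^+)^T}{\sqrt{p_\tau^+}},\qquad \xi_\nu=\frac{(-k^*,\,p_\nu^+)^T}{\sqrt{p_\nu^+}}.$$

The decay amplitude is proportional to $\xi_\nu^\dagger\,\boldsymbol\sigma\cdot\mathbf J\,\xi=\sum_\lambda\ell_\lambda\,\boldsymbol\epsilon_\lambda\cdot\mathbf J$, where

$$\sqrt{p_\tau^+p_\nu^+}\,(\ell_-,\ell_0,\ell_+)=\begin{cases}(0,\ -m_\tau k,\ -\sqrt2\,m_\tau p_\nu^+)&\text{for }\tau_R,\\ (-\sqrt2\,kp_\tau^+,\ |k|^2-p_\tau^+p_\nu^+,\ \sqrt2\,k^*p_\nu^+)&\text{for }\tau_L.\end{cases}$$

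Phase space is uniform in $x$ and in the unobserved phase of $k$. Averaging over this phase removes the interference between helicities. Denoting $r|\ell_\lambda|^2/m_\tau^2$ by $f_\lambda$ for the signal and $g_\lambda$ for the background, we get

$$f_-=0,\qquad f_0=x-r,\qquad f_+=2r(1-x), \tag{4}$$

$$g_-=\frac{2r(x-r)}{x^2},\qquad g_0=\frac{(1-x)(x-2r)^2}{x^2},\qquad g_+=(1-x)^2g_- . \tag{5}$$

The sum of the $g_\lambda$ is $g=1-x+2r(x-r)$.

The double zero of $g_0$ at $x=2r$ is what makes the 3-prong channel useful. Near the $a_1$ mass $r\simeq1/2$, and the jet energy carries almost no polarization information. But the zero then lies at large $x$, which is the region selected by a falling spectrum. The accepted background is therefore almost purely of helicity $-1$, a state that the signal never populates.

Next we need the distribution of $h$. Let $\langle\cdot\rangle$ be the uniform average over orientations of the pion system at a fixed Dalitz point. For every continuous function $F$,

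$$\langle F(h)\rangle=\int_0^1dz\int_0^\pi\frac{d\chi}{\pi}\,F\!\left(\tfrac12(1-z^2)(1+\gamma\cos\chi)\right), \tag{6}$$

$$\langle h_0F(h)\rangle=\Big\langle\int_0^hF(h')\,dh'\Big\rangle . \tag{7}$$

Mathematically, $h$ is the Husimi function of a spin-one state, and the moments implied by (6) are those conjectured by Scutaru [14]. By polynomial approximation, it suffices to prove both identities for $F=h^l$.

For (6), choose the phase of $\mathbf j$ so that its real and imaginary parts are orthogonal. About the normal to their plane, $\mathbf j$ has only spin components $\pm1$, with squared moduli $C_\pm^2=(1\pm\gamma)/2$. Hence $h=|C_+\zeta_1^2+C_-\zeta_2^2|^2$, where the Cayley–Klein parameters $(\zeta_1,\zeta_2)$ of the rotation are uniform on the unit sphere of $\mathbb C^2$. Using $\langle|\zeta_1|^{2i}|\zeta_2|^{2i'}\rangle=i!\,i'!/(i+i'+1)!$, we find

$$m_l\equiv\langle h^l\rangle=\sum_{i=0}^l\binom li^2C_+^{2i}C_-^{2l-2i}\,\frac{(2i)!\,(2l-2i)!}{(2l+1)!}.$$

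On the right of (6), write $\frac12(1+\gamma\cos\chi)=C_+^2\cos^2\frac\chi2+C_-^2\sin^2\frac\chi2$. The same sum then follows from

$$\int_0^1(1-z^2)^l\,dz=\frac{4^l\,(l!)^2}{(2l+1)!},\qquad \int_0^\pi\frac{d\chi}\pi\cos^{2i}\tfrac\chi2\,\sin^{2l-2i}\tfrac\chi2=\frac{(2i)!\,(2l-2i)!}{4^l\,i!\,(l-i)!\,l!}.$$

For (7), put $j_\lambda=\boldsymbol\epsilon_\lambda\cdot\mathbf j$. The quantities $j_-^{\,l+1}$ and $\sqrt{l+1}\,j_-^{\,l}j_0$ are the two lowest components of the spin-$(l+1)$ part of $\mathbf j^{\otimes(l+1)}$. All components of an irreducible tensor have the same mean square under rotations. So $(l+1)\langle h_0h^l\rangle=\langle h^{l+1}\rangle$, which is (7).

With $u=\gamma^2$, the first moments are

$$m_1=\frac13,\quad m_2=\frac{2+u}{15},\quad m_3=\frac{2+3u}{35},\quad m_4=\frac{8+24u+3u^2}{315},\quad m_5=\frac{8+40u+15u^2}{693}. \tag{8}$$

## Signal and Background

Fix $Q$ and consider any kinematic selection that ignores the internal structure of the τ-jet. It may be a set of cuts or one bin of a multivariate classifier. It weights (4) and (5) by acceptances $w_S(x)$ and $w_B(x)$. The normalized orientation densities of signal and background are then

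$$s=3\,[a\,h_0+(1-a)h_+],\qquad b=3\sum_\lambda\beta_\lambda h_\lambda, \tag{9}$$

with

$$a=\frac{\bar x-r}{\bar x-r+2r(1-\bar x)},\qquad \bar x=\frac{\int_r^1x\,w_S\,dx}{\int_r^1w_S\,dx},\qquad \beta_\lambda=\frac{\int_r^1g_\lambda w_B\,dx}{\int_r^1g\,w_B\,dx}. \tag{10}$$

Write $E_S$, $E_B$ and $E_\lambda$ for averages with the densities $s$, $b$ and $3h_\lambda$. Weighting the events by $W$ multiplies $S^2/B$ by

$$\frac{(E_SW)^2}{E_BW^2}\ \ge\ 2E_SW-E_BW^2 . \tag{11}$$

By the Cauchy–Schwarz inequality, the left side is largest for the standard optimal weight $W=s/b$, where it equals $\langle s^2/b\rangle$. We call this maximum $G$. All our lower bounds come from explicit weights that depend on the orientation only through $h$.

Since $\langle h_\lambda\rangle=1/3$, signal and background have the same Dalitz distribution. A bound valid for every $\gamma$ therefore holds for the whole Dalitz plot. It also survives the sum over bins of mass and kinematics in which it holds.

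**Signal composition.** The fraction $a$ increases with $\bar x$ and decreases with $r$. For a threshold on the τ-jet $p_T$, as applied before the $R_3$ cut in ref. [3], $w_S$ is nondecreasing. Then $\bar x\ge(1+r)/2$, and

$$a\ge\frac1{1+2r}. \tag{12}$$

Harder selections give more. Let $P$ be the τ-jet momentum and $q$ the momentum of an on-shell $H^-$. If the associated top decays hadronically, $\mathbf q_T=\mathbf P_T+\mathbf p_T^{\rm miss}$ is measured. With $y$ the rapidity difference between $P$ and $q$,

$$x=\frac{2q\cdot P}{m_H^2}=x_0\cosh^2\frac y2+x_1\sinh^2\frac y2,\qquad x_{0,1}=\frac{2}{m_H^2}\left(P_T\sqrt{m_H^2+q_T^2}\mp\mathbf q_T\cdot\mathbf P_T\right). \tag{13}$$

Every signal event thus has $x\ge x_0$. The observable $x_0$ reduces to $m_T/m_H$ at $q_T=0$.

The bound improves if the selection does not use the jet rapidity. A scalar decays with the measure $\delta(m_H^2-2q\cdot p_\tau)\,d^3p_\tau/p_\tau^0$. Substituting $p_\tau=P/x$ turns this into a constant times $x^{-1}\delta(x-2q\cdot P/m_H^2)\,d^2P_T\,dy$. Integration over $y$ gives, for any production mechanism,

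$$w_S\propto\frac{1}{x\sqrt{(x-x_0)(x+x_1)}},\qquad x>x_0 .$$

The ratio of this function to its value at $x_1=0$ increases with $x$, so $\bar x$ is smallest at $x_1=0$. For $x_0\ge r$ we obtain

$$\bar x\ge\frac{x_0\,{\rm artanh}\sqrt{1-x_0}}{\sqrt{1-x_0}}=1-\sum_{i\ge1}\frac{2(1-x_0)^i}{4i^2-1}. \tag{14}$$

The right side increases with $x_0$ and exceeds 0.79 at $x_0=0.71$.

For $r\le1/2$, eq. (10) gives $a\ge2\bar x-1$. Hence $a\ge0.58$ for every selection within $x_0\ge0.79$, and for every rapidity-independent selection within $x_0\ge0.71$.

**Background composition.** Let $\Sigma(p_T)$ be the background τ spectrum at fixed values of the other selection variables, such as the τ direction, $\mathbf q_T$ and the other jets. We assume that $p_T^{\,n+1}\Sigma(p_T)$ is nonincreasing above the lowest accepted jet $p_T$. For a selection efficiency $\varepsilon(P_T)$ one has $w_B(x)=x^{-1}\int\varepsilon(P_T)\,\Sigma(P_T/x)\,dP_T$. Therefore

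$$x^{-n}w_B(x)\ \text{is nondecreasing}. \tag{15}$$

This is our only hypothesis on background production. Our numerical results use $n=4$. As motivation, the virtual $W$ spectrum scales as $p_T^{-3}$ times a parton luminosity, so $n=4$ asks that the luminosity fall at least as $1/\hat s$.

Suppose a function $\phi$ changes sign once, from positive to negative, at $x_c$. Then (15) implies

$$\int\phi\,w_B\,dx\ \le\ x_c^{-n}w_B(x_c)\int\phi\,x^n\,dx. \tag{16}$$

From (5),

$$\frac{g_0+2g_+}{g}=\frac{(1-2r)^2+4r^2(1-x)/x}{1+2r(x-r)/(1-x)},$$

which decreases with $x$. By (16), $\beta_0+2\beta_+$ is largest for $w_B=x^n$, for every $n$ and $r$. For $w_B=x^4$, integration gives $\beta_0=D_0/D$ and $\beta_0+2\beta_+=D_1/D$, where

$$\begin{aligned}D_0&=1-4r+r^2+6r^3+11r^4,\\ D_1&=1-2r+r^2+4r^3+7r^4+4r^5,\\ D&=1+12r+11r^2+10r^3+9r^4+2r^5.\end{aligned} \tag{17}$$

Now let $0.3\le r\le0.5$, a window containing the $a_1$ peak. There $D_0-0.06D$ and $D_1-0.113D$ are convex and negative at both ends, so they are negative throughout.

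Eq. (16) also applies to $\phi=g_0-0.06g$. On $[r,2r]$ the ratio $g_0/g$ decreases from 1 to 0. On $[2r,1]$ it stays below 0.05, because $g\ge2r(1-r)\ge0.42$ and

$$g_0\le0.4\,(1-x)(1-0.6/x)\le0.4\,(1.6-2\sqrt{0.6})<0.021 .$$

Thus every background obeying (15) with $n=4$ satisfies, in this window,

$$\beta_0\le0.06,\qquad \beta_0+2\beta_+\le0.113 . \tag{18}$$

**The worst current.** We return to arbitrary $r$. Let $\beta_0,\beta_+\le\beta$, with $0<\beta<1/3$ and $a>\beta$. Define

$$\kappa=1-3\beta,\qquad A=\frac{3(a-\beta)}\kappa,\qquad X=\frac{2\,{\rm artanh}\sqrt{\kappa/(1-\beta)}}{3\sqrt{\kappa(1-\beta)}}-1,$$

$$G_0(a,\beta)=1+A^2X,\qquad t=\max\left\{\frac12,\ \frac{5(1-\beta)(2a-1)}{4(a-\beta)}\right\}. \tag{19}$$

*If $t\le1$, then for every current*

$$G\ \ge\ 1+4t(1-t)A^2X . \tag{20}$$

*In particular, $G\ge G_0(a,\beta)$ whenever $a\le(5-7\beta)/(8-10\beta)$. This bound is attained by a real current with $\beta_0=\beta$.*

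To prove this, we first replace the background by $b_\beta=3(\beta+\kappa h)$, which has $\beta_0=\beta_+=\beta$. Let $F(h)$ be nonincreasing. Eq. (7) gives $E_0F\ge E_-F$. The reflection $\mathbf e\to-\mathbf e$ exchanges $h_+$ and $h_-$, so

$$E_+F-E_-F=\tfrac32\big\langle(h_+-h_-)\,[F(h_-)-F(h_+)]\big\rangle\ge0 .$$

It follows that $E_BF\le\langle b_\beta F\rangle$.

Put $\psi=1/b_\beta$ and $I=\langle\psi\rangle$. For $c\ge0$, take $V=1+c(\psi-1)$ and $W=\max(V,0)$. Then $E_SW\ge E_SV$. Since $W^2$ is nonincreasing, $E_BW^2\le\langle b_\beta V^2\rangle=1+c^2(I-1)$. Optimizing $c$ in (11) gives

$$G\ge1+\frac{(E_S\psi-1)^2}{I-1},\qquad\text{provided }E_S\psi\ge1 . \tag{21}$$

The signal density can be written as

$$s=(1-A)\,b_\beta+A-3(2a-1)(1-2h-h_0).$$

Therefore

$$E_S\psi-1=A(I-1)-3(2a-1)T,\qquad T=\Big\langle\frac{1-2h-h_0}{b_\beta}\Big\rangle. \tag{22}$$

By (7),

$$T=\frac{1-\beta}\kappa\,I-\frac{2+\langle\ln(b_\beta/3\beta)\rangle}{3\kappa}.$$

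For a real current $h_0=1-2h$, so $T=0$, and (6) gives $I=1+X$.

For general $\gamma$, put $v=3\beta+\frac32\kappa(1-z^2)$ and $Y=\sqrt{v^2-\gamma^2(v-3\beta)^2}$. In (6) we have $b_\beta=v+\gamma(v-3\beta)\cos\chi$. The $\chi$ averages of $1/b_\beta$ and $\ln b_\beta$ are $1/Y$ and $\ln[(v+Y)/2]$. Subtracting the values at $\gamma=0$ gives

$$\Delta\equiv I-1-X=\int_0^1\Big(\frac1Y-\frac1v\Big)dz\ge0,\qquad T=\frac{1-\beta}\kappa\,\Delta+\frac1{3\kappa}\int_0^1\ln\frac{2v}{v+Y}\,dz .$$

Since $Y\le v\le\frac32(1-\beta)$,

$$0\le\ln\frac{2v}{v+Y}\le\frac{v-Y}{2Y}\le\frac{3(1-\beta)}4\Big(\frac1Y-\frac1v\Big).$$

Hence

$$0\le T\le\frac{5(1-\beta)}{4\kappa}\,\Delta . \tag{23}$$

Inserting (23) into (22), for either sign of $2a-1$, we find

$$E_S\psi-1\ \ge\ A\,[\,tX+(1-t)(X+\Delta)\,]\ \ge\ 2A\sqrt{t(1-t)X(X+\Delta)} .$$

Together with (21), this proves (20). For a real current with $\beta_0=\beta$ one has $b=b_\beta$ and $s=(1-A)b+A$. Then $\langle s^2/b\rangle=G_0$, which proves the equality statement.

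**Comparison with $R_3$.** The same function $G_0$ is a ceiling for the method of ref. [3]. The fraction $R_3$ depends only on the Dalitz point and on the angle $\theta$ between $\mathbf e$ and the unlike-sign pion. A weight built from these variables sees only the average of (9) over rotations about that pion.

The three-pion current lies in the decay plane, so this average removes the triple product in (3). It also replaces $h_0$ by $\mu\cos^2\theta+\frac12(1-\mu)\sin^2\theta$, where $\mu$ is the squared modulus of the projection of $\mathbf j$ on the pion direction. A real current with the same $\mu$ gives the same averaged densities. Its gain cannot exceed its optimum $G_0$, so for $0<\beta_0<1/3$,

$$G[R_3]\le G_0(a,\beta_0). \tag{24}$$

Thus, for $\beta_+\le\beta_0$ and $a$ in the sharp range of (20), no use of $R_3$ exceeds $G_0$, while the weight built from $h$ never falls below it.

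**The factor of two.** *Let $0.3\le r\le0.5$, and let the background obey (15) with $n=4$. Then for every current*

$$G>1.73\quad\text{if }a\ge\tfrac12,\qquad\qquad G\ge2\quad\text{if }a\ge0.58 . \tag{25}$$

By (12), the first case covers every $p_T$ threshold. The second covers the regions of $x_0$ given after (14).

By (18) we may use (20) with $\beta=0.06$, for which $X>0.282$. For $a\le0.61$ we have $t=1/2$. Here $G_0$ increases with $a$, with $G_0(0.5,0.06)>1.73$ and $G_0(0.58,0.06)>2.02$. For $0.61\le a\le5/8$ we have $t\le0.52$ and $A^2>4$, so $G>2.1$.

For $5/8\le a\le1$ we use the weights

$$W_1=(2-3h)^2\quad(u\le\tfrac12),\qquad W_2=(1-h)^2\quad(u\ge\tfrac12). \tag{26}$$

Their averages are listed in Table 1. They follow from (8) and

$$E_-h^l=3m_{l+1},\qquad E_0h^l=\frac{3m_{l+1}}{l+1},\qquad (E_-+E_0+E_+)\,h^l=3m_l .$$

We must show that $M=1155\,[\frac12(E_SW)^2-E_BW^2]$ is nonnegative. Table 1 shows that, for both weights, $E_BW^2$ is nondecreasing in $\beta_0$ and $\beta_+$.

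For $u\le1/2$ we have $E_0W_1\ge E_+W_1$. So $E_SW_1$ is smallest at $a=5/8$, where it equals $(8+3u)/5$. Taking $\beta_0=\beta_+=0.06$ gives

$$M\ge30.72-263.52\,u+910.98\,u^2 .$$

For $u\ge1/2$ we have $E_SW_2\ge E_0W_2=(23-4u)/35$. The maximum of $E_BW_2^2$ over the region (18) lies at $(\beta_0,\beta_+)=(0.06,\,0.0265)$ or at $(0,\,0.0565)$. These give, respectively,

$$M\ge44.5-97.7\,u+57.8\,u^2,\qquad M\ge66.3-119.9\,u+55.2\,u^2 .$$

All three quadratics have negative discriminant and are therefore positive. This completes the proof of (25).

Table 2 shows the exact gain for a real current and a pure power-law background. At $r=0.3$ and $0.4$ it is larger than for the ρ.

The table also shows the effect of a simple cut $h<\frac12(1-z_0^2)$. For a real current its efficiency is $1-\frac32(1-\alpha)z_0-\frac12(3\alpha-1)z_0^3$, with $\alpha=a$ for the signal and $\alpha=\beta_0$ for the background. At 55% signal efficiency, it keeps 21–30% of the background at the three masses in our window. The 35% of ref. [3] includes detector effects and all hadronic masses, so this numerical comparison is only indicative. Eq. (24) is the comparison under equal assumptions.

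## Summary

We have bounded the gain from τ polarization in the $H^\pm\to\tau\nu$ search, using visible momenta alone and allowing any spin-one hadronic current. The worst-case gain is given exactly by (19) over a range of signal spectra.

For three-pion masses of about 0.97–1.26 GeV and a background falling at least as $p_T^{-5}$, weights built from $h$ at least double $S^2/B$ at large transverse mass. This gain multiplies that of any kinematic classifier in every bin where (15) holds, including one with the 3-prong inputs of ref. [5]. In a background-dominated category of this kind, it lowers the statistical limit on the cross section by a factor of at least $\sqrt2$.

The result concerns this category and its genuine τ background, not the combined search. We do not derive a new discovery contour in $(m_H,\tan\beta)$. That would require a check of (15) in each analysis bin and a simulation of fake τ-jets, detector response and uncertainties in the current.

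**Table 1:** Averages of the weights (26) in the three helicity states, with $u=\gamma^2$.

| | $\lambda=-1$ | $\lambda=0$ | $\lambda=+1$ |
|---|---|---|---|
| $35\,E_\lambda W_1$ | $26-3u$ | $74-15u$ | $26+81u$ |
| $1155\,E_\lambda W_1^2$ | $1128+1152u-1053u^2$ | $6456-720u-567u^2$ | $1128+6696u+4293u^2$ |
| $35\,E_\lambda W_2$ | $13-5u$ | $23-4u$ | $13+16u$ |
| $1155\,E_\lambda W_2^2$ | $183+2u-57u^2$ | $547-92u-18u^2$ | $183+552u+108u^2$ |

**Table 2:** Values of the closed formulas for a real current and $w_B=x^4$. Case I saturates (12). Case II saturates (14) at $x_0=3/4$, where $\bar x=\frac34\ln3$.

| $r$ | 0.19 (ρ) | 0.3 | 0.4 | 0.5 | 0.6 |
|---|---|---|---|---|---|
| $Q$ (GeV) | 0.77 | 0.97 | 1.12 | 1.26 | 1.38 |
| $\beta_0$ | 0.088 | 0.024 | 0.027 | 0.059 | 0.108 |
| I: $a$ | 0.725 | 0.625 | 0.556 | 0.500 | 0.455 |
| I: $G_0$ | 2.28 | 3.02 | 2.49 | 1.74 | 1.35 |
| I: background kept at 55% signal efficiency | 20% | 21% | 24% | 30% | 35% |
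| II: $a$ | 0.905 | 0.832 | 0.751 | 0.648 | 0.515 |
| II: $G_0$ | 3.11 | 4.65 | 3.79 | 2.32 | 1.48 |
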